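\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\NI}{\mathscr{N}}
\newcommand{\Hinf}{\mathscr{H}_\infty}
\newcommand{\He}{\operatorname{He}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Stability and an exact count of unstable poles for feedback interconnections of arbitrary negative imaginary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive feedback interconnection of two linear time-invariant multivariable systems with negative imaginary frequency response. Neither system is required to be rational, proper, symmetric, stable or strictly negative imaginary. An integer $\kappa$ is computed from the gains at zero and infinite frequency, which may be infinite in some directions. We prove that the loop is internally stable if and only if $\kappa=0$ and the closed-loop frequency response is bounded. For rational systems, one of which is strictly negative imaginary, the second condition is redundant. We also prove that the number of unstable closed-loop poles equals $\kappa$ minus local contributions from singularities on the imaginary axis. In the setting of Lanzon and Petersen, $\kappa$ is the number of eigenvalues of the DC loop gain that are not less than one. Two examples show that neither the boundedness condition nor the local contributions can be omitted.
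\end{abstract}

\subsection*{\centering Notation}

The open right half-plane is $\Cp$, and $\sigma=\Re s$. The bounded analytic matrix functions on $\Cp$ form $\Hinf$. A property holds \emph{near} a point of $j\R\cup\{\infty\}$ if it holds in the intersection of $\Cp$ with a neighbourhood of that point. We write $\He A=\frac12(A+A^*)$. The numbers of positive, negative and zero eigenvalues of a Hermitian matrix $A$ are $\nu_+(A)$, $\nu_-(A)$ and $\nu_0(A)$. The number of zeros of $\det G(s)$ in $\Cp$, with multiplicity, is $Z(G)$. A function $F$ is \emph{positive} if it is analytic and $\He F\ge0$ in $\Cp$; this is positive realness without the requirement of real coefficients. All matrix measures are positive semidefinite.

\section{\uppercase{Introduction}}

Let $M(s)$ and $N(s)$ be $n\times n$ transfer function matrices, analytic in $\Cp$, and let $[M,N]$ be the loop $u_1=w_1+Nu_2$, $u_2=w_2+Mu_1$. The map from $(w_2,w_1)$ to $(u_1,u_2)$ is
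\begin{equation}\label{eq:H}
W:=-H^{-1},\qquad\text{where}\quad H:=\mat{M&-I\\-I&N}.
\end{equation}
The loop is \emph{internally stable} if $W\in\Hinf$. Its \emph{unstable poles} are the zeros of $\det H=\pm\det(I-MN)$ in $\Cp$.

A system $G$ is negative imaginary (NI), roughly speaking, if $j[G(j\omega)-G(j\omega)^*]\ge0$ for $\omega>0$. Lanzon and Petersen \cite{LP} considered stable, proper, real-rational NI systems, with $N$ strictly NI, $M(\infty)N(\infty)=0$ and $N(\infty)\ge0$. They proved that $[M,N]$ is internally stable if and only if every eigenvalue of $M(0)N(0)$ is less than one.

This theorem has been extended several times. Poles of $M$ on the imaginary axis were admitted in \cite{XPL}, and poles at the origin in \cite{MKPL}. Lanzon and Chen \cite{LC} removed the assumptions at infinity and obtained three conditions that together are necessary and sufficient. Their systems are proper and rational, and $N$ is stable and strictly NI. Khong, Petersen and Rantzer \cite{KPR} treated irrational systems. They also take $N$ stable and strictly NI, and they allow $M$ finitely many poles on the axis, none at $0$ or $\infty$. Their conditions characterise stability of the whole family $[\tau M,N]$, $0\le\tau\le1$, rather than of the single loop. Multiplier and converse results appear in \cite{Kh,KL,KZL}, and improper and symmetric irrational NI systems are characterised in \cite{FLN,LX}. To our knowledge, no stability criterion covers all these classes, and the NI literature contains no count of the unstable poles.

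The remaining restrictions exclude simple physical models. A free elastic rod with a force actuator and a position sensor at each end has the transfer function matrix
\[
\frac{1}{s\sinh s}\mat{\cosh s&1\\1&\cosh s}.
\]
It has a double pole at the origin and infinitely many other poles on the axis, so none of the theorems above applies.

This paper removes these restrictions. When the gains at $0$ and $\infty$ are finite, the quantity that replaces the DC loop gain is
\[
\kappa=2n-\nu_-\mat{M(0)&-I\\-I&N(0)}-\nu_+\mat{M(\infty)&-I\\-I&N(\infty)}.
\]
We show that (a) $\kappa$ has a natural definition for every NI pair; (b) internal stability is equivalent to $\kappa=0$ together with a bounded frequency response; and (c) $\kappa$ determines the number of unstable poles, up to local terms on the imaginary axis that are absent for strict, nondegenerate loops.

The form of the count has a long history in mechanics. The Kelvin--Tait--Chetaev theorem equates the number of unstable modes of a damped second-order system with the number of negative stiffness directions; see \cite{Za} and, for a recent infinite-dimensional version, \cite{CLW}. Without damping there is a correction for modes of negative energy, as in Pontryagin's theorem and the Hamiltonian index theorems \cite{KKS,LZ}. We borrow from this literature the form of the formula and the device of adding damping. Those theorems start from a given state equation and an energy operator. Here the index is read from two transfer functions, whose gains may be infinite and whose interconnection may be ill-posed.

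\section{\uppercase{Some technical results}}

We work with the class
\begin{equation}\label{eq:class}
\NI:=\big\{G(s)=D+s^{-1}F_1(s)-sF_2(s):\ D=D^*,\ F_1\text{ and }F_2\text{ positive}\big\}.
\end{equation}
It is closed under sums and block diagonal augmentation, so $H\in\NI$ whenever $M,N\in\NI$. Three classical facts about a positive function $F$ will be used \cite{GT,Du}.
\begin{enumerate}[(P1)]
\item $\sigma F(\sigma)$ is bounded on $(0,1]$ and $F(\sigma)/\sigma$ is bounded on $[1,\infty)$. If $\sigma F(\sigma)$ is bounded on $(0,\infty)$, then $F(s)=\int_\R(s+jt)^{-1}d\mu(t)$ for a finite matrix measure $\mu$.
\item The entries of $F$ belong to the Smirnov class. This class is an algebra. Its nonzero members have finite nonzero nontangential limits almost everywhere on $j\R$, and a member with essentially bounded boundary values lies in $\Hinf$.
\item If $F=f$ is scalar, then $|f(s)+\overline{f(1)}|^2\le|s+1|^2\,\Re f(1)\,\Re f(s)/\sigma$ (Pick's inequality).
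\end{enumerate}
By (P2), each $G\in\NI$ has entries in the Smirnov class. Almost everywhere on the axis,
\[
\He[j\omega G(j\omega)]=\He F_1(j\omega)+\omega^2\He F_2(j\omega)\ge0,
\]
which is the NI inequality. We begin by checking that $\NI$ contains the NI classes in the literature.

\begin{lemma}\label{lem:member}
Let $G$ be analytic in $\Cp$. Each of the following implies $G\in\NI$.
\begin{enumerate}[(a)]
\item $G\in\Hinf$ and $\He[j\omega G(j\omega)]\ge0$ almost everywhere, or $G$ is a locally uniform limit of such functions.
\item $G$ is real-rational and satisfies the NI inequality away from its poles; each pole $j\omega_0$, $\omega_0>0$, is simple with $\lim_{s\to j\omega_0}(s-j\omega_0)jG(s)\ge0$; and the limits $\lim_{s\to0}s^2G(s)\ge0$ and $\lim_{s\to\infty}s^{-2}G(s)\le0$ exist.
\item $G(\bar s)=G(s)^*$, and $j[G(s)-G(s)^*]\ge0$ whenever $\Im s>0$.
\end{enumerate}
\end{lemma}
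\begin{proof}
Let $P$ and $Q$ be the Hermitian and skew-Hermitian parts of $G(1)$. The function
\[
\Phi(s):=\frac{sG(s)-sP-Q}{1-s^2}
\]
is analytic in $\Cp$, and $G=P+s^{-1}(Q+\Phi)-s\Phi$. It is therefore enough to prove that $\Phi$ is positive. On the axis, $\He\Phi=\He[j\omega G]/(1+\omega^2)$.

In case (a), if $G\in\Hinf$ then $\Phi\in\Hinf$, and the Poisson formula gives positivity. Positivity of $\Phi$ passes to locally uniform limits. In case (b), the poles of $\Phi$ on $j\R\cup\{\infty\}$ are simple with positive semidefinite residues, so the standard test for positive realness \cite{AV} applies. In case (c), $-G(\sqrt z)$ is a Herglotz function that continues analytically across $(0,\infty)$. Its integral representation \cite{GT} gives $Q=0$ and
\[
\Phi(s)=sB+\int_{[0,\infty)}\frac{s}{s^2+t}\,\frac{d\mu(t)}{1+t},\qquad B\ge0,
\]
which is positive.
\end{proof}

Undamped modes $Ljt/(s+jt)$ with $L\ge0$ and $t\in\R$ also lie in $\NI$, and may be added to any of these functions. The next lemma says that a system with finite gains is a superposition of such modes.

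\begin{lemma}\label{lem:rep}
If $G\in\NI$ is bounded on $(0,\infty)$, then
\[
G(s)=G_\infty+\int_{\R\setminus\{0\}}\frac{jt}{s+jt}\,d\mu(t)
\]
with $G_\infty$ Hermitian and $\mu$ finite. Hence $G(\sigma)\to G_\infty$ as $\sigma\uparrow\infty$, and $G(\sigma)\to G_0:=G_\infty+\mu(\R\setminus\{0\})\ge G_\infty$ as $\sigma\downarrow0$.
\end{lemma}
\begin{proof}
By (P1) and the boundedness of $G$, both $F_1(\sigma)/\sigma$ and $\sigma F_2(\sigma)$ are bounded on $(0,\infty)$. Applying (P1) to $F_1(1/s)$ and to $F_2(s)$ gives
\[
s^{-1}F_1(s)=\int_\R\frac{d\mu'(t)}{1+jts},\qquad -sF_2(s)=\int_\R\Big(\frac{jt}{s+jt}-1\Big)d\mu''(t).
\]
Atoms at $t=0$ contribute Hermitian constants. The substitution $t\mapsto-1/t$ puts the rest of the first integral in the required form. The limits follow by dominated convergence.
\end{proof}

To handle infinite gains, we embed an $m\times m$ system $G\in\NI$ in a larger system with finite gains. This is a two-sided version of the constant loop transformation used in \cite{LC} for poles at the origin. With $D,F_1,F_2$ as in \eqref{eq:class}, put
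\[
R_1:=-s(sI+F_1)^{-1},\quad R_2:=(I+sF_2)^{-1},\quad
R:=\mat{D&I&I\\I&R_1&0\\I&0&R_2},\quad E:=\diag(I,0,0).
\]
Since $D-R_1^{-1}-R_2^{-1}=G$, for every scalar $\lambda$ we have
\begin{equation}\label{eq:schur}
\det(R-\lambda E)=\det R_1\,\det R_2\,\det(G-\lambda I),
\end{equation}
and $(G-\lambda I)^{-1}$ is the leading block of $(R-\lambda E)^{-1}$. The factors $\det R_1$ and $\det R_2$ have no zeros in $\Cp$.

The functions $-R_1/s$ and $sR_2$ are positive, so $R_1,R_2\in\NI$. On $(0,\infty)$, both $-R_1^{-1}$ and $R_2^{-1}$ have Hermitian part at least $I$. Thus $R_1$ and $R_2$ are bounded there, and Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:R}
R(s)=R_\infty+\int\frac{jt}{s+jt}\,d\mu(t),\qquad \mu=\diag(0,\mu_1,\mu_2),\qquad R_0\ge R_\infty .
\end{equation}
By (P1), $R_1(\sigma)^{-1}$ is bounded as $\sigma\uparrow\infty$ and $R_2(\sigma)^{-1}$ is bounded as $\sigma\downarrow0$. Therefore
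\begin{equation}\label{eq:signs}
R_1(\infty)<0,\qquad R_1(0)\le0,\qquad R_2(\infty)\ge0,\qquad R_2(0)>0 .
\end{equation}
We can now assign gains at $0$ and $\infty$ to every member of $\NI$.

\begin{lemma}\label{lem:gains}
Given an $m\times m$ system $G\in\NI$, there are Hermitian matrices $G_0,G_\infty$ and matrices $U_0,U_\infty$ with orthonormal columns (all possibly empty) such that
\[
\lim_{\sigma\downarrow0}(G(\sigma)-jI)^{-1}=U_0(G_0-jI)^{-1}U_0^*,\qquad
\lim_{\sigma\uparrow\infty}(G(\sigma)-jI)^{-1}=U_\infty(G_\infty-jI)^{-1}U_\infty^* .
\]
Moreover,
\[
\nu_-(R_0)=m+\nu_-(G_0),\quad \nu_0(R_0)=\nu_0(G_0),\quad
\nu_+(R_\infty)=m+\nu_+(G_\infty),\quad \nu_0(R_\infty)=\nu_0(G_\infty).
\]
\end{lemma}
\begin{proof}
Using \eqref{eq:signs}, write $-R_1(0)=U_0VU_0^*$ with $V>0$ of size $\ell$. Set
\begin{equation}\label{eq:G0}
D':=D-R_2(0)^{-1},\qquad G_0:=U_0^*D'U_0+V^{-1}.
\end{equation}
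Consider the equation $(R_0-jE)v=(f,0,0)$ for $v=(p,q,r)$. The third row gives $r=-R_2(0)^{-1}p$. The second gives $p=U_0\xi$ with $U_0^*q=V^{-1}\xi$. The first then gives $(G_0-jI)\xi=U_0^*f$ and determines the remaining component of $q$. So $R_0-jE$ is nonsingular, and the leading block of its inverse is $U_0(G_0-jI)^{-1}U_0^*$. This proves the first limit.

In the form $v^*R_0v$, completing the square in $r$ yields $m$ positive squares and leaves
\[
p^*D'p+2\Re\,p^*q-q^*U_0VU_0^*q .
\]
Let $p_\perp,q_\perp$ be the components orthogonal to the range of $U_0$. The vector $q_\perp$ occurs only in $2\Re\,p_\perp^*q_\perp$. A shift of $q_\perp$ therefore absorbs every term containing $p_\perp$, and this pair yields $m-\ell$ squares of each sign. Completing the square in $U_0^*q$ yields $\ell$ negative squares and leaves the form of $G_0$. This proves the inertia formulas at $0$. At infinity, exchange the roles of $R_1$ and $R_2$ and reverse the signs.
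\end{proof}

The limits determine $G_0$ and $G_\infty$ up to unitary similarity. As $\sigma\downarrow0$, the eigenvalues of $G(\sigma)$ that stay bounded converge to those of $G_0$, and the others tend to infinity. If $G(0)$ is finite, then $U_0=I$ and $G_0=G(0)$. The same remarks apply at infinity. Define
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa(G)&:=m-\nu_-(G_0)-\nu_+(G_\infty)=3m-\nu_-(R_0)-\nu_+(R_\infty),\\
\kappa_0(G)&:=\nu_0(G_0)+\nu_0(G_\infty)=\nu_0(R_0)+\nu_0(R_\infty).
\end{aligned}
\end{equation}
Since $R_0\ge R_\infty$, we have $\nu_+(R_0)\ge\nu_+(R_\infty)$ and $\nu_-(R_\infty)\ge\nu_-(R_0)$. Hence $\kappa(G)\ge\max\{\nu_0(R_0),\nu_0(R_\infty)\}$. In particular,
\begin{equation}\label{eq:nondeg}
\kappa(G)=0\ \Rightarrow\ \kappa_0(G)=0\ \Rightarrow\ G(\sigma)^{-1}\text{ exists and is bounded as }\sigma\downarrow0\text{ and as }\sigma\uparrow\infty .
\end{equation}

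The fourth lemma counts zeros when all modes are uniformly damped. It rests on the identity
\begin{equation}\label{eq:energy}
\Re\frac{sa}{s+a}=\frac{|a|^2\,\Re s+|s|^2\,\Re a}{|s+a|^2}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $K(s)=K_\infty+\int\frac{a}{s+a}\,d\mu(a)$, where $K_\infty$ is Hermitian and $\mu$ is a finite matrix measure on a sector $\{a\ne0:|\arg a|\le\theta\}$ with $\theta<\pi/2$. Let $\Delta$ be the total mass of $\mu$, and suppose that $K_\infty$ and $K_0:=K_\infty+\Delta$ are nonsingular. Then $K$ is continuous on $\overline{\Cp}\cup\{\infty\}$ and nonsingular on $j\R\cup\{\infty\}$, and
\[
Z(K)=\nu_+(K_0)-\nu_+(K_\infty).
\]
\end{lemma}
\begin{proof}
For $\tau\in[0,1]$, replace $a$ in the integrand by $(1-\tau)a+\tau$. This point stays in the sector, so the integrand is bounded by $1/\cos\theta$. By dominated convergence, the resulting function $K^\tau(s)$ is jointly continuous on $[0,1]\times(\overline{\Cp}\cup\{\infty\})$. It equals $K_0$ at $s=0$ and $K_\infty$ at $s=\infty$.

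Suppose $K^\tau(j\omega)v=0$ with $\omega\neq0$. Applying \eqref{eq:energy} to $\Re[j\omega\,v^*K^\tau(j\omega)v]=0$ gives $v^*\Delta v=0$. Then $\mu(\cdot)v=0$, so $K_\infty v=0$ and $v=0$. Thus $K^\tau$ is nonsingular on the boundary, and $Z(K^\tau)$ is independent of $\tau$ by the argument principle.

Now $K^1=K_\infty+\Delta/(s+1)$, so $Z(K^1)=\nu_-(I+B)$ with $B:=\Delta^{1/2}K_\infty^{-1}\Delta^{1/2}$. The two Schur complements of
\[
\mat{-K_\infty&\Delta^{1/2}\\\Delta^{1/2}&I}
\]
give $\nu_+(K_\infty)+\nu_-(I+B)=\nu_+(K_0)$.
\end{proof}

We shall use two kinds of damping. With $\mu$ as in \eqref{eq:R} and $\epsilon\ge0$, let
\[
R^\epsilon(s):=R_\infty+\int\frac{a}{s+a}\,d\mu(t),\quad a=jt+\epsilon|t|,
\qquad\text{and}\qquad d(s):=\frac{1-s}{1+s}=-1+\frac{2}{s+1}.
\]
The function $R^\epsilon$ has the same gains as $R$. It converges to $R$ locally uniformly in $\Cp$ as $\epsilon\downarrow0$, because $|a/(s+a)|\le1+|s|/\sigma$. The function $d$ is strictly NI, and $|d|\le1$ in $\Cp$. The fifth lemma describes how zeros can escape from $\Cp$ when damping is removed.

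\begin{lemma}\label{lem:escape}
Suppose that $R^\epsilon(s)+\delta d(s)E$ is singular along a sequence of triples $(s,\epsilon,\delta)$ with $s\in\Cp$ and $\epsilon,\delta\ge0$. Suppose also that $\epsilon\to0$, $\delta\to\delta_*<\infty$ and $s\to s_*\in j\R\cup\{\infty\}$. If $s_*=0$, then $R_0+\delta_*E$ is singular. If $s_*=\infty$, then $R_\infty-\delta_*E$ is singular. In all other cases $\delta_*=0$.
\end{lemma}
\begin{proof}
Choose unit null vectors $v=(p,q,r)$, and pass to a subsequence along which $v\to v_*=(p_*,q_*,r_*)$. Write $d\mu=\Gamma\Gamma^*d\rho$ with $\rho=\tr\mu$, and put $x(t):=\frac{a}{s+a}\Gamma(t)^*v$. We have
\begin{equation}\label{eq:null}
\sigma^{-1}\Re\big[s\,v^*(R^\epsilon(s)+\delta d(s)E)v\big]=0 .
\end{equation}
By \eqref{eq:energy}, this implies
\begin{equation}\label{eq:bound}
\|x\|_{L^2(\rho)}^2+\frac{2\delta|s|^2}{\sigma|s+1|^2}\,|p|^2\le\delta|p|^2-v^*R_\infty v .
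\end{equation}
So $x$ is bounded in $L^2(\rho)$. If $s_*=0$, then $x\to\Gamma^*v_*$ pointwise. If $s_*=\infty$, then $x\to0$ pointwise. A bounded sequence in $L^2$ that converges pointwise converges weakly. Passing to the limit in
\[
R_\infty v+\int\Gamma x\,d\rho+\delta d(s)Ev=0
\]
proves the first two claims.

Now let $s_*\ne0,\infty$, and suppose $\delta_*>0$. Then $p_*=0$ by \eqref{eq:bound}. Let $R_1^\epsilon$ and $R_2^\epsilon$ be the second and third diagonal blocks of $R^\epsilon$. The second block row gives $w:=q^*R_1^\epsilon(s)q=-q^*p$. By \eqref{eq:signs}, the function
\[
-R_1^\epsilon(s)/s=-R_1(0)/s+\int(s+a)^{-1}d\mu_1
\]
is positive. Hence $\Re(\bar sw)\le0$, and
\[
\Re(sw)=2\sigma\Re w-\Re(\bar sw)\ge-2\sigma|p| .
\]
Also $\Re(sd(s))\ge-\sigma$. Expanding \eqref{eq:null} in blocks and using \eqref{eq:energy} for $R_2^\epsilon$, we obtain a constant $C$ such that
\[
r^*R_2(\infty)r+\int\Big|\frac{a}{s+a}\Big|^2r^*d\mu_2\,r\le C|p|\to0 .
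\]
Here $R_2(\infty)\ge0$ and $|a/(s+a)|\ge|t|/(|s|+|t|)$. Fatou's lemma gives $r_*^*R_2(0)r_*=0$, so $r_*=0$ by \eqref{eq:signs}. The first block row then gives $q_*=0$. This contradicts $|v_*|=1$.
\end{proof}

The last lemma concerns strictness. We call $N\in\NI$ \emph{strict at} $\omega\in\R\setminus\{0\}$ if, near $j\omega$, $N$ is bounded and $\He[sN(s)]\ge cI$ for some $c>0$. If $N$ is continuous at $j\omega$ and $\omega>0$, this is the usual condition $j[N(j\omega)-N(j\omega)^*]>0$. For real systems, strictness at $-\omega$ follows by conjugation.

\begin{lemma}\label{lem:strict}
Given $M,N\in\NI$, one of which is strict at $\omega$, the function $W$ in \eqref{eq:H} exists and is bounded near $j\omega$.
\end{lemma}
\begin{proof}
Assume that $N$ is strict, and write $M$ as in \eqref{eq:class}. Let $v=(u,y)$ be a unit vector and $f:=u^*F_2u$. Below, $s$ is near $j\omega$ and the constants do not depend on $s$ or $v$. By (P3), $|f(s)|\le C_1+C_1(\Re f(s)/\sigma)^{1/2}$. Since $s^2=2\sigma s-|s|^2$,
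\[
\Re[s\,u^*Mu]\ge\sigma u^*Du+|s|^2\Re f-2\sigma\Re(sf)
\ge-C_2\sigma+|s|^2\Re f-C_2(\sigma\Re f)^{1/2}\ge-C_3\sigma .
\]
Hence $|s|\,|Hv|\ge\Re[s\,v^*Hv]\ge c|y|^2-C_4\sigma$. The second block row of $H$ gives $|u|\le|Ny|+|Hv|$. If $\sigma$ and $|Hv|$ were both small, then $y$ and $u$ would both be small, which is impossible. So $|Hv|$ is bounded away from zero near $j\omega$.
\end{proof}

\section{\uppercase{The Main Result}}

For $n\times n$ systems $M,N\in\NI$, set $m=2n$, $\kappa:=\kappa(H)$ and $\kappa_0:=\kappa_0(H)$. These integers depend only on the gains of the two systems. Indeed, the construction \eqref{eq:G0} respects block diagonal structure, so
\begin{equation}\label{eq:H0}
H_0=\mat{M_0&-U_M^*U_N\\-U_N^*U_M&N_0},
\end{equation}
where $U_M$ and $U_N$ are the matrices $U_0$ of $M$ and $N$. The same formula holds at infinity. Thus
\[
\kappa=2n-\nu_-(H_0)-\nu_+(H_\infty).
\]
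Here $H_0$ and $H_\infty$ denote gains, while $\Hinf$ is the Hardy space.

\begin{theorem}\label{thm:main}
For all $M,N\in\NI$,
\[
[M,N]\text{ is internally stable}\quad\Leftrightarrow\quad
\kappa=0\ \text{ and }\ \operatorname*{ess\,sup}_{\omega\in\R}\|W(j\omega)\|<\infty .
\]
Furthermore, whenever $\det(I-MN)\not\equiv0$, the following statements hold.
\begin{enumerate}[(a)]
\item For all sufficiently small $\delta>0$, the damped loop $[M+\delta dI,\,N+\delta dI]$ has exactly $\kappa$ unstable poles. Each converges as $\delta\downarrow0$. If $k(\omega)$ of them converge to $j\omega$, where $\omega\in\R\cup\{\infty\}$, then the number of unstable poles of $[M,N]$ is
\[
Z(H)=\kappa-\sum_\omega k(\omega).
\]
\item The number $k(\omega)$ depends only on $W$ near $j\omega$, and it vanishes if $W$ is bounded there. If $\kappa_0=0$, then $k(0)=k(\infty)=0$. If $\omega\ne0,\infty$ and $sW(s)-L/(s-j\omega)$ is bounded near $j\omega$ for a constant matrix $L$, then $L=L^*$ and $k(\omega)=\nu_-(L)$.
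\item $Z(H)\le\kappa-\kappa_0$. If $M(\sigma)$ and $N(\sigma)$ are Hermitian for all $\sigma>0$, then equality holds and all unstable poles are real.
\item $W\in\NI$ if and only if $\kappa=\kappa_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be the embedding of $H$. We prove (a)--(d) first.

\emph{(a)} Replacing $D$ by $D\pm\delta I$ shifts the gains of $H$ by $\pm\delta I$. So Lemma~\ref{lem:gains} shows that, for all small $\delta>0$, the matrices $R_0+\delta E$ and $R_\infty-\delta E$ are nonsingular, with
\[
\nu_-(R_0+\delta E)=\nu_-(R_0),\qquad \nu_+(R_\infty-\delta E)=\nu_+(R_\infty).
\]
Fix such a $\delta$. For $\epsilon>0$, Lemma~\ref{lem:count} applies to $R^\epsilon+\delta dE$, whose gains are these two matrices. It gives
\[
Z(R^\epsilon+\delta dE)=3m-\nu_-(R_0)-\nu_+(R_\infty)=\kappa .
\]
By Lemma~\ref{lem:escape}, these zeros stay in a compact subset of $\Cp$ as $\epsilon\downarrow0$. The limit $R+\delta dE$ is nonsingular for large real $s$. Hurwitz's theorem and \eqref{eq:schur} now give $Z(H+\delta dI)=\kappa$.

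Since this number is constant in $\delta$, the zeros vary continuously. They can be labelled by continuous paths $s_1(\delta),\dots,s_\kappa(\delta)$ \cite[Thm.~II.5.2]{Ka}. Because $|d|\le1$,
\begin{equation}\label{eq:large}
\|W(s_i(\delta))\|\ge1/\delta ,
\end{equation}
where the norm is taken to be infinite at a pole.

The cluster set of $s_i(\delta)$ as $\delta\downarrow0$ is connected. Its points in $\Cp$ are zeros of $\det H$ and hence isolated. If it is not a single point, it therefore lies in the circle $j\R\cup\{\infty\}$, and the path approaches this circle while sweeping some arc infinitely often. For every finite $j\omega$ interior to that arc, the path meets the line $\Im s=\omega$ at points tending to $j\omega$. By (P2), $W$ has a finite nontangential limit at almost every $j\omega$, which contradicts \eqref{eq:large}. So each path converges. By Hurwitz's theorem, each zero of $\det H$ in $\Cp$ attracts as many paths as its multiplicity. This proves the formula.

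\emph{(b)} We have $H+\delta dI=H(I-\delta dW)$, and $\det H$ has finitely many zeros in $\Cp$ by (a). So $k(\omega)$ counts the zeros of $\det(I-\delta dW)$ that tend to $j\omega$, and is a local quantity. It vanishes when $W$ is bounded near $j\omega$, by \eqref{eq:large}. The claim for $\kappa_0=0$ is Lemma~\ref{lem:escape} with $\epsilon=0$ and $\delta_*=0$.

For the last claim, note that almost everywhere on the axis
\begin{equation}\label{eq:inverse}
\He[-j\omega' H^{-1}]=H^{-*}\He[j\omega' H]\,H^{-1}\ge0 .
\end{equation}
Thus $\He[L/(j\omega'-j\omega)]$ is bounded below for $\omega'$ on both sides of $\omega$, which forces $L=L^*$. Put $s=j\omega+\delta\zeta$ and $\gamma=d(j\omega)/(j\omega)$. Uniformly for $s$ in a fixed small half-disc about $j\omega$,
\[
I-\delta d(s)W(s)=I-\gamma L/\zeta+O(\delta).
\]
The matrix $I-\gamma L/\zeta$ is normal. So every zero has $\zeta$ within $O(\delta)$ of $\gamma\lambda$ for some nonzero eigenvalue $\lambda$ of $L$. Since $\Re\gamma=-2/(1+\omega^2)<0$, the point $\gamma\lambda$ lies in $\Cp$ if $\lambda<0$ and in the open left half-plane if $\lambda>0$. Hurwitz's theorem in the variable $\zeta$ gives $k(\omega)=\nu_-(L)$.

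\emph{(c)} Let $\Delta:=R_0-R_\infty\ge0$. If $(R_\infty+j\Delta)v=0$, then $\Delta v=0$ and $R_\infty v=0$. This gives $R(s)v\equiv0$, so $v=0$ by \eqref{eq:schur}. Hence $R_\infty+\tau\Delta$ is singular for only finitely many $\tau$. For small $\epsilon>0$, let
\[
K:=R_\infty+\epsilon\Delta+(1-2\epsilon)(R^\epsilon-R_\infty).
\]
Its gains $K_0=R_0-\epsilon\Delta$ and $K_\infty=R_\infty+\epsilon\Delta$ are nonsingular. By monotonicity and continuity of eigenvalues, $\nu_+(K_0)=\nu_+(R_0)$ and $\nu_-(K_\infty)=\nu_-(R_\infty)$. Lemma~\ref{lem:count} and \eqref{eq:kappa} give
\[
Z(K)=\nu_+(R_0)+\nu_-(R_\infty)-3m=\kappa-\kappa_0 .
\]
Since $K\to R$ locally uniformly as $\epsilon\downarrow0$, Hurwitz's theorem gives $Z(H)\le\kappa-\kappa_0$. This argument applies to any member of $\NI$ whose determinant is not identically zero.

Suppose now that $H(\sigma)$ is Hermitian, and order its eigenvalues. By (P1), $H(\sigma)$ is bounded below on $(0,1]$ and bounded above on $[1,\infty)$. So all but the lowest $\nu_-(H_0)+\nu_0(H_0)$ eigenvalues are positive for small $\sigma$. Likewise, all but the highest $\nu_+(H_\infty)+\nu_0(H_\infty)$ are negative for large $\sigma$. At least $\kappa-\kappa_0$ ordered eigenvalues therefore vanish somewhere in $(0,\infty)$. The order of a zero of $\det H$ is at least the dimension of the kernel of $H$ there. So there are at least $\kappa-\kappa_0$ positive real zeros, and by the upper bound there are no others.

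\emph{(d)} Let $\kappa=\kappa_0$. Then $K$ in (c) is nonsingular on $\overline{\Cp}\cup\{\infty\}$, so $-K^{-1}\in\Hinf$. It satisfies the NI inequality, by \eqref{eq:energy} and the computation in \eqref{eq:inverse}. Since $Z(R)=0$ by (c), the leading block of $-K^{-1}$ converges locally uniformly to $W$. Lemma~\ref{lem:member}(a) gives $W\in\NI$.

Conversely, let $W\in\NI$. Its eigenvalues are $-1/\lambda$, where $\lambda$ runs over those of $H$. As $\sigma\downarrow0$, exactly one of $\lambda$ and $-1/\lambda$ has a finite nonpositive limit. As $\sigma\uparrow\infty$, exactly one has a finite nonnegative limit. By \eqref{eq:kappa},
\[
\kappa(W)-\kappa_0(W)=-(\kappa-\kappa_0).
\]
Both $\kappa(W)-\kappa_0(W)$ and $\kappa-\kappa_0$ are nonnegative by the proof of (c), so both vanish.

\emph{Stability.} If $W\in\Hinf$, its boundary values are bounded. Also $H+\delta dI$ is nonsingular in $\Cp$ for $\delta<1/\|W\|_\infty$, so $\kappa=0$ by (a). Conversely, let $\kappa=0$. By \eqref{eq:nondeg}, $\kappa_0=0$ and $\det H\not\equiv0$. Then $W\in\NI$ by (d), so its entries are in the Smirnov class. If its boundary values are essentially bounded, (P2) gives $W\in\Hinf$.
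\end{proof}

Thus an NI loop has at most $2n$ unstable poles, whatever the order of the systems. For real symmetric systems, part (c) gives their number from the gains alone, with no strictness assumption. For rational systems, \eqref{eq:nondeg} reduces the boundedness condition to the absence of closed-loop poles at nonzero imaginary points. The following corollary shows what strictness adds. In it, the step response is the inverse Laplace transform of $W(s)/s$.

\begin{corollary}\label{cor:strict}
Let $M,N\in\NI$, and suppose that at each real $\omega\ne0$ at least one of them is strict.
\begin{enumerate}[I.]
\item If $\kappa_0=0$, then $[M,N]$ has exactly $\kappa$ unstable poles.
\item The step response is bounded if and only if $\kappa=0$. In that case it converges to $W_0$.
\item Suppose that $(M(s)-jI)^{-1}$ and $(N(s)-jI)^{-1}$ converge as $s\to0$ and as $s\to\infty$ in $\Cp$, as they do for all rational systems. Then $[M,N]$ is internally stable if and only if $\kappa=0$.
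\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:strict}, $W$ is bounded near every nonzero imaginary point. Statement I follows from Theorem~\ref{thm:main}(a) and (b).

For II, a bounded step response makes $W$ analytic in $\Cp$ and bounded on $(0,\infty)$. Then $Z(H)=0$ and $\kappa_0=0$, so $\kappa=0$ by I. Conversely, let $\kappa=0$. By Theorem~\ref{thm:main}(d) and \eqref{eq:nondeg}, Lemma~\ref{lem:rep} applies to $W$, with some finite measure $\mu_W$ on $\R\setminus\{0\}$. The step response at time $\tau$ is $W_0-\int e^{-jt\tau}d\mu_W(t)$, which is bounded. By \eqref{eq:energy},
\[
\He[s(W(s)-W_\infty)]=\int\frac{\sigma t^2}{|s+jt|^2}\,d\mu_W(t).
\]
This Poisson integral is bounded near every nonzero imaginary point, so $\mu_W$ is absolutely continuous. The Riemann--Lebesgue lemma gives convergence.

For III, it remains to show that $\kappa=0$ makes $W$ bounded near $0$ and $\infty$. Put $X:=(\diag(M,N)-jI)^{-1}$ and $J:=\mat{0&I\\I&0}$. Then $HX=I+(jI-J)X$. By hypothesis, $X$ and $HX$ converge as $s\to0$. By Lemma~\ref{lem:gains} and \eqref{eq:H0},
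\[
\det(HX)\to\frac{\det H_0}{\det(\diag(M_0,N_0)-jI)},
\]
which is nonzero by \eqref{eq:nondeg}. So $W=-X(HX)^{-1}$ is bounded near $0$. The argument at infinity is the same.
\end{proof}

Statement III covers the systems in \cite{LP,XPL,MKPL,LC}. In particular, the three conditions of \cite{LC} are together equivalent to $\kappa=0$. The final corollary expresses the index through the DC loop gain.

\begin{corollary}\label{cor:dc}
Let $M,N\in\NI$ have finite gains, with $M(\infty)N(\infty)=0$ and $N(0)\ge0$. Then $\kappa$ is the number of eigenvalues of $M(0)N(0)$ in $[1,\infty)$, and $\kappa_0$ is the number equal to $1$.
\end{corollary}
\begin{proof}
The matrix $\mat{\tau M(\infty)&-I\\-I&N(\infty)}$ has determinant $\pm1$ for all $\tau$, and has $n$ positive eigenvalues at $\tau=0$. So $\nu_+(H_\infty)=n$ and $\nu_0(H_\infty)=0$.

If $N(0)>0$, the Schur complement $M(0)-N(0)^{-1}$ in $H_0$ is congruent to $N(0)^{1/2}M(0)N(0)^{1/2}-I$. So $\nu_-(H_0)$ and $\nu_0(H_0)$ count the eigenvalues of $M(0)N(0)$ below $1$ and equal to $1$. In general, each direction in $\ker N(0)$ splits off one positive and one negative square of $H_0$, as in Lemma~\ref{lem:gains}, and accounts for one zero eigenvalue of $M(0)N(0)$. The previous argument applies on the range of $N(0)$.
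\end{proof}

Since $N(0)\ge N(\infty)$, Corollaries~\ref{cor:strict} and~\ref{cor:dc} contain the theorem of \cite{LP}. They also strengthen it under its own hypotheses: if $1$ is not an eigenvalue of $M(0)N(0)$, the loop has exactly one unstable pole for each eigenvalue greater than $1$.

\section{\uppercase{Illustrative Examples}}

Give the rod of the introduction Kelvin--Voigt damping $\eta\ge0$. With $\phi_i:=(1,(-1)^i)^T$, its transfer function matrix becomes
\[
M(s)=\frac{\phi_0\phi_0^T}{s^2}+\sum_{i=1}^\infty\frac{2\phi_i\phi_i^T}{s^2+(1+\eta s)\pi^2i^2}.
\]
The function $sM$ is positive, so $M\in\NI$. We have $M(\infty)=0$. At zero frequency the gain is finite only in the direction $U_M=\phi_1/\sqrt2$, where $M_0=\sum_{i\text{ odd}}4/(\pi i)^2=\frac12$. Take the controller
\[
N(s)=\diag(g_1,g_2)-s\big((s+1)I+\beta S\big)^{-1},\qquad S:=\mat{0&1\\-1&0},
\]
with real $g_1,g_2,\beta$. It is strict at every $\omega\ne0$, and it is not symmetric unless $\beta=0$.

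Here $H_\infty$ is nonsingular with $\nu_+(H_\infty)=2$. The Schur complement of $M_0$ in \eqref{eq:H0} is
\[
T=\mat{g_1-1&1\\1&g_2-1},
\]
so $\kappa=2-\nu_-(T)$ and $\kappa_0=\nu_0(T)$. By Corollary~\ref{cor:strict}, for all $\eta\ge0$ and all $\beta$, the loop has one unstable pole if $\det T<0$ and two if $T>0$. Its step response is bounded, and then convergent, if and only if $T<0$, that is,
\[
g_1<1\quad\text{and}\quad(1-g_1)(1-g_2)>1 .
\]
If $\eta>0$, then $\|M(s)\|=O(1/|s|)$ as $s\to\infty$ in $\Cp$. Statement III then applies, and the same two inequalities characterise internal stability.

If $\eta=0$ and $T<0$, the loop is not internally stable, although $\kappa=0$. Indeed,
\[
\det\big(M(j\omega)^{-1}-N(\infty)\big)=\det N(\infty)-\omega^2-(g_1+g_2-2)\,\omega\cot\omega
\]
vanishes at some $\omega_i\in(i\pi,(i+1)\pi)$ for every $i\ge1$. At $j\omega_i$, the block $(M^{-1}-N)^{-1}$ of $W$ has norm at least $\|N(j\omega_i)-N(\infty)\|^{-1}$, which tends to infinity. So the boundedness condition in Theorem~\ref{thm:main} cannot be omitted, even when $N$ is strictly NI.

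The second example is the classical gyroscopic stabilisation of two unstable modes. Let $M(s)=(s^2I+\beta sS+I)^{-1}$ with $\beta\ge0$, and let $N=2I$. The gains do not depend on $\beta$, and Corollary~\ref{cor:dc} gives $\kappa=2$ and $\kappa_0=0$. The closed-loop poles are the roots of $s^2\pm j\beta s-1$. Two are unstable when $\beta<2$. When $\beta>2$, all four are simple and imaginary, and Theorem~\ref{thm:main}(b) gives $k(\omega)=1$ at each of the two slow frequencies $\omega=\pm\frac12(\beta-\sqrt{\beta^2-4})$. Hence no formula in the gains alone can count the unstable poles of every NI loop, and the local terms in Theorem~\ref{thm:main}(a) are needed.

\section{\uppercase{Conclusions}}

The DC loop gain condition of \cite{LP} is a special case of the vanishing of an index $\kappa$ that is defined for every pair of NI transfer function matrices. The index gives a necessary and sufficient condition for internal stability, decides together with $\kappa_0$ whether the closed loop is NI, and counts the unstable poles. The examples show that the information from the imaginary axis which enters these statements cannot be recovered from the gains.

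The local terms $k(\omega)$ were evaluated here only in the cases listed in Theorem~\ref{thm:main}(b); at other singularities they are defined by the damping limit. Systems with infinitely many inputs, and the nonlinear and time-varying extensions proposed in \cite{LP}, are not treated.

\end{document}
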